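# Localization of vertex-reinforced random walk by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaïm and Tarrès proved that a vertex-reinforced random walk localizes with positive probability near any strictly stable equilibrium of the replicator dynamics, with a polynomial rate of convergence and exact power laws on the boundary of the trap. We give a short proof of the full theorem. We add an explicit quadratic polynomial to the relative entropy, so that the position of the walk enters the drift only through a perfect square. No Poisson equation, mixing estimate or approximation by a differential equation is needed. We also show that convergence to a strictly stable equilibrium almost surely forces localization.

## 1. Introduction

### 1.1 The theorem

Let $G$ be a connected, locally finite graph with at least one edge. Loops are allowed. Let $a=(a_{ij})$ be a symmetric nonnegative matrix with $a_{ij}>0$ exactly when $i\sim j$. Write $e_i$ for the coordinate vectors, and put
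$$N_i(v)=\sum_j a_{ij}v_j,\qquad H(v)=\sum_i v_iN_i(v),$$
the latter for finitely supported $v$. Given a vertex $X_0$ and positive initial weights $Z_0(i)$, the *vertex-reinforced random walk* (VRRW) is defined by
$$\mathbb P(X_{n+1}=j\mid\mathcal F_n)=\frac{a_{X_nj}Z_n(j)}{N_{X_n}(Z_n)},\qquad Z_{n+1}=Z_n+e_{X_{n+1}},$$
where $\mathcal F_n=\sigma(X_0,\dots,X_n)$. Counting the visit at time $0$, as in [2], only changes $Z_0$. Let $y(n)=(Z_n-Z_0)/n$, and let $\mathcal R$ be the set of vertices visited infinitely often.

Let $\Delta$ be the set of finitely supported probability vectors on $G$, and let $F(x)_i=x_i(N_i(x)-H(x))$. Given $x\in\Delta$, write $S$ for its support, $B=\partial S$ for the set of vertices outside $S$ with a neighbour in $S$, and $T=S\cup B$. As in [2], $x$ is

- an *equilibrium* if $F(x)=0$, that is, $N_i(x)=H(x)$ for all $i\in S$;
- *stable* if, in addition, the Jacobian $DF(x)$ has only nonpositive eigenvalues on the finitely supported vectors of sum zero;
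- *strictly stable* if, in addition, $N_i(x)<H(x)$ for all $i\in B$.

For $U\subseteq\Delta$, let $\mathcal L(U)$ be the event that $y(n)$ converges coordinatewise to a strictly stable equilibrium $y(\infty)\in U$ with support $S$. Only the vectors of $U$ supported on $S$ matter, and on these all the usual topologies agree.

**Theorem.** *Let $x$ be a strictly stable equilibrium.*

**(a)** *For every neighbourhood $U$ of $x$, we have $\mathbb P(\mathcal L(U))>0$.*

**(b)** *There are a neighbourhood $U_0$ of $x$ and a number $\nu>0$, depending only on $x$ and $a$, such that almost surely on $\mathcal L(U_0)$:*

1. $\mathcal R=T$;
2. $n^\nu\|y(n)-y(\infty)\|_1\to0$;
3. *for each $i\in B$, the ratio $Z_n(i)/n^{N_i(y(\infty))/H(y(\infty))}$ has a limit in $(0,\infty)$.*

Applying (a) to $U\cap U_0$ and then using (b) gives all of the main theorem of Benaïm and Tarrès [2, Theorem 3]. Their description of the supports of stable equilibria [2, Theorem 1] is also proved below, in Section 2.

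### 1.2 Earlier proofs

Pemantle [5] and Benaïm [1] related the VRRW on complete graphs to the function $H$ and the vector field $F$. On $\mathbb Z$, Pemantle and Volkov [6] proved localization on five sites with positive probability, and Tarrès [9, 10] proved that it is almost sure. Volkov [11] proved localization with positive probability on a large class of graphs when $a$ is the adjacency matrix.

The only earlier proof of the general theorem that I know is that of [2]. Its central difficulty is that the drift of the occupation measure depends on the position of the walk. Following Métivier and Priouret [4], it averages this dependence out by solving the Poisson equation of the Markov chain with frozen weights. This requires a spectral gap bound, bounds on the solution and its derivatives, and a corrected occupation process. Separate recursions for the entropy and for $H$ then give convergence and its rate.

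Qin and Tarrès [8] give short proofs of almost sure results on complete and complete multipartite graphs with leaves. Prado and Rosales [7] simplify the averaging step for kernels that are irreducible and aperiodic on the whole simplex. Both papers still use the Poisson equation.

### 1.3 What is new

**The averaging step is removed.** It is replaced by the identity (6), which comes from completing a square. This identity gives one pathwise inequality, Lemma 4, from which trapping, convergence and the rate all follow.

**Convergence forces localization.** The rate in [2] is asserted on all of $\mathcal L(U)$, while the passage from $T$ to $G$ in [2, §5.4] treats paths that remain in $T$. Lemma 6 shows that almost every path in $\mathcal L(U)$ eventually does so. Countably many events $\mathcal L(U_0)$ cover the event that $y(n)$ converges to a strictly stable equilibrium. Hence, on that event, $\mathcal R$ is almost surely the support of the limit together with its boundary. This proves the clause about strictly stable limits in the conjecture following Proposition 1 of [2]. The other clauses of that conjecture are not addressed.

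Several ingredients are borrowed, and all are proved here. The relative entropy goes back to Losert and Akin [3], and is used with a variable reference point in [2]. The martingale of Lemma 2 comes from [9], and is used in [2, §5.3] for the boundary vertices. The change of measure (10) is that of [2, §5.4].

The only probabilistic results we quote are Doob's $L^2$ inequality and convergence theorem, the ergodic theorem for finite Markov chains, and the Borel–Cantelli lemma with Lévy's extension.

## 2. Two preliminary lemmas

Let $x$ be an equilibrium with support $S$, and put $h=H(x)$. Let $V$ be the space of vectors supported in $S$ with sum zero, and let $K=\{v\in V: N_i(v)=0\text{ for all }i\in S\}$.

**Lemma 1.** *The equilibrium $x$ is stable if and only if $H\le0$ on $V$ and $N_i(x)\le h$ for all $i\notin S$. In that case $h>0$, the zero set of $H$ in $V$ is $K$, and $S$ is connected.*

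*Proof.* We have
$$(DF(x)v)_i=v_i(N_i(x)-h)+x_i\Big(N_i(v)-2\sum_jv_jN_j(x)\Big),$$
and these coordinates sum to $-h\sum_iv_i$. Thus $DF(x)$ preserves $V$, where it acts by $v\mapsto(x_iN_i(v))_i$. This map is self-adjoint for the inner product $\sum_{i\in S}u_iv_i/x_i$, and its quadratic form is $H$. Its eigenvalues are therefore nonpositive exactly when $H\le0$ on $V$.

An eigenvector of sum zero outside $V$ has $v_i\ne0$ for some $i\notin S$, so its eigenvalue is $N_i(x)-h$. Each of these numbers does occur. Indeed, the zero-sum vectors supported in $S\cup\{i\}$ form an invariant space, and $DF(x)$ acts on its quotient by $V$ as multiplication by $N_i(x)-h$. This proves the equivalence.

Now let $x$ be stable. If there is a vertex $i\in B$, then $h\ge N_i(x)>0$. Otherwise $S=G$ contains an edge, and again $h>0$.

Clearly $H=0$ on $K$. Conversely, a zero $v\in V$ of $H$ maximizes $H$ on $V$, so $(N_i(v))_{i\in S}$ is orthogonal to $V$. It is also orthogonal to $x$, because $\sum_ix_iN_i(v)=h\sum_iv_i=0$. Since $V$ and $x$ span $\mathbb R^S$, we get $v\in K$.

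If $j,j'\in S$ are distinct and not adjacent, then $H(e_j-e_{j'})=a_{jj}+a_{j'j'}\ge0$. Hence $e_j-e_{j'}\in K$, which means
$$a_{ij}=a_{ij'}\quad\text{for all }i\in S.\tag{1}$$
Since $N_j(x)=h>0$, the vertex $j$ has a neighbour in $S$, and by (1) this is also a neighbour of $j'$. So $S$ is connected. ∎

By (1), "equal or not adjacent" is an equivalence relation on $S$, a vertex with a loop is alone in its class, and $a_{ij}$ depends only on the classes of $i$ and $j$. This is the complete multipartite structure of [2, Theorem 1].

**Lemma 2.** *For every vertex $i$, the process*
$$\Lambda_n(i)=\log Z_n(i)-\sum_{k<n}\frac{a_{X_ki}}{N_{X_k}(Z_k)}$$
*converges almost surely. On the event $Z_m(i)\ge1$,*
$$\mathbb E\Big[\sup_{n\ge m}|\Lambda_n(i)-\Lambda_m(i)|\ \Big|\ \mathcal F_m\Big]\le 4Z_m(i)^{-1/2}.$$

*Proof.* Put $\xi_k=\mathbf 1\{X_{k+1}=i\}/Z_k(i)$. Then
$$\Lambda_{k+1}(i)-\Lambda_k(i)=\big(\xi_k-\mathbb E[\xi_k\mid\mathcal F_k]\big)+\big(\log(1+\xi_k)-\xi_k\big).$$
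On every path, $\sum_{k\ge m}\xi_k^2\le\sigma_m^2:=\sum_{r\ge0}(Z_m(i)+r)^{-2}$. So the first terms are the increments of an $L^2$-bounded martingale, and the second terms have absolute sum at most $\sigma_m^2/2$ over $k\ge m$. This gives convergence. By Doob's inequality, the conditional expectation in the statement is at most $2\sigma_m+\sigma_m^2/2$. Finally, $\sigma_m^2\le2/Z_m(i)$ when $Z_m(i)\ge1$. ∎

From now on $x$ is strictly stable. Multiplying $a$ by a positive constant changes neither the walk nor the theorem, so we assume that $H(x)=1$.

## 3. The walk on $T$

In this section $G=T$. We start the clock at the total initial weight $n_0$ instead of at $0$. Times then range over $n_0+\{0,1,2,\dots\}$ and need not be integers. With this convention $z(n)=Z_n/n$ lies in $\Delta$, and
$$z(k)-z(k-1)=\frac{e_{X_k}-z(k-1)}{k}.\tag{2}$$

Let $|\cdot|$ be the Euclidean norm, and define
$$\mathcal M=x+K,\qquad b(z)=\sum_{i\in B}z_i,\qquad D(z)=\operatorname{dist}(z,\mathcal M)^2+b(z),$$
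$$\Delta_\delta=\{z\in\Delta:|z-x|\le\delta\}.$$
Every $q\in\mathcal M$ satisfies $N_i(q)=1$ on $S$ and $H(q)=1$.

Take $\delta>0$ so small that the quantities
$$z_i\ \ (i\in S),\qquad N_i(z)\ \ (i\in T),\qquad 1-N_i(z)\ \ (i\in B)$$
are bounded below by a positive constant on $\{z\in\mathbb R^T:|z-x|\le\delta\}$. By Lemma 1, every $q\in\mathcal M$ in this ball is a strictly stable equilibrium with support $S$.

The letters $c,C$ denote positive constants that depend only on $x$ and $a$ and remain valid when $\delta$ is decreased. In particular, they do not depend on the initial weights. The same holds for the $O(\cdot)$ terms in Section 3.1.

### 3.1 The main inequality

For $q\in\mathcal M\cap\Delta_\delta$, put $s_i=\sqrt{N_i(q)}$. Thus $s_i=1$ on $S$, and $c\le s_i\le1-c$ on $B$. Define
$$I_q(z)=\sum_{i\in S}q_i\log\frac{q_i}{z_i},\qquad f_q(z)=2\sum_{i\in T}s_iz_i-\frac{H(z)+3}{2},$$
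$$W_q=I_q+f_q,\qquad \Phi_q(z)=2\sum_{i\in T}s_iz_i-H(z)-1.$$
Here $W_q$ will be the Lyapunov function, and $\Phi_q$ a lower bound for its rate of decrease.

**Lemma 3.** *If $\delta$ is small enough, then for all $z\in\Delta_\delta$ and $q\in\mathcal M\cap\Delta_\delta$,*
$$\Phi_q(z)\ge cD(z),\qquad c|z-q|^2\le W_q(z)\le C\big(|z-q|^2+b(z)\big).$$

*Proof.* Put $u=z-q$ and $b=b(z)$. Since $H(u)=H(z)-2\sum_is_i^2z_i+1$,
$$\Phi_q(z)=-H(u)+2\sum_{i\in B}(s_i-s_i^2)z_i.\tag{3}$$
By Lemma 1, the quadratic form $J=-H-c_0\operatorname{dist}(\cdot,K)^2$ is nonnegative on $V$ for some $c_0>0$. The vector $v=z|_S+bx-q$ lies in $V$. It satisfies $|u-v|\le2b$ and $|u|+|v|\le C\delta$. Hence
$$J(u)\ge J(u)-J(v)\ge-C\delta b.$$
Since $\operatorname{dist}(u,K)=\operatorname{dist}(z,\mathcal M)$, equation (3) gives
$$\Phi_q(z)\ge c_0\operatorname{dist}(z,\mathcal M)^2+(c-C\delta)b.$$
This proves the first claim for small $\delta$.

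Next, the definitions give
$$W_q(z)=\sum_{i\in S}\Big(z_i-q_i-q_i\log\frac{z_i}{q_i}\Big)+\sum_{i\in B}s_iz_i+\frac12\Phi_q(z).$$
By Taylor's formula, each term of the first sum lies between $cu_i^2$ and $Cu_i^2$. The second sum lies between $c\sum_{i\in B}u_i^2$ and $b$. The last term is nonnegative, and by (3) it is at most $C(|u|^2+b)$. ∎

Fix such a $\delta$, and put
$$\eta_m=\sum_{i\in S}\sup_{n\ge m}|\Lambda_n(i)-\Lambda_m(i)|.$$

**Lemma 4.** *There is a constant $C_0=C_0(x,a)$ such that, whenever $2\le m\le n$ and $z(m),\dots,z(n)\in\Delta_\delta$,*
$$|z(n)-z(m)|^2+\sum_{k=m}^{n-1}\frac{D(z(k))}{k}\le C_0\Big(D(z(m))+\eta_m+\frac1m\Big).$$

*Proof.* The argument is pathwise. Let $q$ be the orthogonal projection of $z(m)$ on $\mathcal M$. Then $|q-x|\le\delta$, so $q\in\mathcal M\cap\Delta_\delta$. Abbreviate $t_k=N_{X_k}(z(k))$.

Since $\sum_iq_ia_{X_ki}=s_{X_k}^2$ and $\log(n/m)=\sum_{k=m}^{n-1}1/k+O(1/m)$, the definition of $\Lambda$ gives
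$$I_q(z(n))-I_q(z(m))=\sum_{k=m}^{n-1}\frac1k\Big(1-\frac{s_{X_k}^2}{t_k}\Big)+O\Big(\eta_m+\frac1m\Big).\tag{4}$$

By the symmetry of $a$, we have $\partial_if_q(z)=2s_i-N_i(z)$, and therefore $\sum_iz_i\partial_if_q(z)=1+\Phi_q(z)$. Taylor's formula and (2) give
$$f_q(z(k))-f_q(z(k-1))=\frac1k\Big(2s_{X_k}-t_k-1-\Phi_q(z(k))\Big)+O(k^{-2}).\tag{5}$$

Sum (5) over $m<k\le n$. On the right, change the range to $m\le k<n$, at a cost $O(1/m)$. Adding (4) completes the square:
$$\boxed{\,W_q(z(n))-W_q(z(m))=-\sum_{k=m}^{n-1}\frac1k\left(\frac{(t_k-s_{X_k})^2}{t_k}+\Phi_q(z(k))\right)+O\Big(\eta_m+\frac1m\Big).}\tag{6}$$

Discard the square and apply Lemma 3. By the choice of $q$ we have $W_q(z(m))\le CD(z(m))$, so
$$|z(n)-q|^2+\sum_{k=m}^{n-1}\frac{D(z(k))}k\le C\Big(D(z(m))+\eta_m+\frac1m\Big).$$
The lemma follows, because $|z(m)-q|^2\le D(z(m))$. ∎

### 3.2 Trapping, convergence and the boundary

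For $0<\varepsilon\le\delta$, let $\mathcal A_\varepsilon$ be the event that $z(n)\in\Delta_\varepsilon$ for all large $n$. From here on, the constants in $O(\cdot)$ may be random.

**Proposition 5.** *There is $\nu=\nu(x,a)\in(0,1)$ such that the following hold for every initial vertex and all initial weights.*

**(a)** *$\mathbb P(\mathcal A_\varepsilon)>0$ for every $\varepsilon\in(0,\delta]$.*

**(b)** *Almost surely on $\mathcal A_\delta$, there is $q\in\mathcal M\cap\Delta_\delta$ such that*
$$z(n)=q+o(n^{-\nu}),\qquad \lim_{n\to\infty}\frac{Z_n(i)}{n^{N_i(q)}}\in(0,\infty)\ \ (i\in T),\qquad\sum_k\frac{\mathbf 1\{X_k\in B\}}k<\infty.$$

*Proof.* If $z(m)\in\Delta_\delta$, then $Z_m(i)\ge cm$ for all $i\in S$. So, for large $m$, Lemma 2 and Markov's inequality give
$$\mathbb P(\eta_m>m^{-1/3}\mid\mathcal F_m)\le Cm^{-1/6}\quad\text{on }\{z(m)\in\Delta_\delta\}.\tag{7}$$

*Trapping.* The matrix $(a_{ij}x_j)_{i,j\in S}$ is stochastic, has stationary law $x$, and is irreducible by Lemma 1. By the ergodic theorem, some infinite path in $S$ has visit frequencies $x$. Prefix it with a path from the initial vertex. Along the resulting deterministic path, $z(m)\to x$ and $D(z(m))\to0$.

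Choose $m$ so large that (7) applies with right side at most $1/2$, that $2/m\le\varepsilon/2$, and that on this path
$$|z(m)-x|+\big[C_0\big(D(z(m))+2m^{-1/3}\big)\big]^{1/2}\le\varepsilon/2.$$
With positive probability, the walk follows the path up to time $m$ and $\eta_m\le m^{-1/3}$. On this event, $z(n)\in\Delta_{\varepsilon/2}$ for all $n\ge m$, by induction. Indeed, if this holds up to time $n-1$, then $z(n)\in\Delta_\varepsilon$ by (2). So Lemma 4 applies, and it gives $z(n)\in\Delta_{\varepsilon/2}$. This proves (a).

*Convergence and its rate.* Apply (7) and the Borel–Cantelli lemma at the times $n_0+2^r$. Since $\eta_m\le2\eta_{m'}$ for $m'\le m$, almost surely on $\mathcal A_\delta$ we have $\eta_m\le3m^{-1/3}$ for all large $m$. Put
$$\rho_k=D(z(k))+k^{-1/3},\qquad R_m=\sum_{k\ge m}\frac{\rho_k}k.$$
By Lemma 4 there is a constant $C_1=C_1(x,a)\ge1$ such that, for all large $m$,
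$$\sup_{l\ge m}|z(l)-z(m)|^2\le C_1\rho_m,\qquad R_m\le C_1\rho_m.\tag{8}$$
With $\lambda=1/C_1$, the second inequality gives
$$R_{m+1}=R_m-\frac{\rho_m}m\le\Big(1-\frac\lambda m\Big)R_m,$$
so $R_m=O(m^{-\lambda})$. Since $\sum_{n/2\le k\le n}1/k\to\log2$, for each large $n$ some time $m\in[n/2,n]$ has $\rho_m=O(n^{-\lambda})$. The first inequality in (8), applied at that time, gives
$$\sup_{l\ge n}|z(l)-z(n)|=O(n^{-\lambda/2}).$$
Thus $z(n)=q+o(n^{-\nu})$ for some $q\in\Delta_\delta$, with $\nu=\lambda/3$. Since $\liminf\rho_m=0$, we have $D(q)=0$, so $q\in\mathcal M$.

*The boundary.* By (2), for every $j\in T$,
$$\frac{\mathbf 1\{X_k=j\}-q_j}{k}=z_j(k)-z_j(k-1)+\frac{z_j(k-1)-q_j}{k}.\tag{9}$$
By the rate just proved, the series with these terms converges. Taking $j\in B$ gives the last assertion of (b). Moreover, since $N_j(q)=1$ whenever $q_j>0$,
$$\frac{a_{X_ki}}{N_{X_k}(Z_k)}-\frac{N_i(q)}k=\sum_{j\in T}\frac{a_{ji}}{N_j(q)}\cdot\frac{\mathbf 1\{X_k=j\}-q_j}{k}+O(k^{-1-\nu}).$$
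So the series with these terms converges too. By Lemma 2, $\log Z_n(i)-N_i(q)\log n$ has a finite limit. ∎

## 4. The walk on $G$

We return to the general graph and the original clock. Let $p_k$ be the conditional probability, given $\mathcal F_k$, that the next step crosses between $T$ and $G\setminus T$, in either direction. Every crossing edge joins $B$ to the finite set $\partial T$. For $i\in B$, put
$$w_k(i)=\sum_{j\notin T}a_{ij}Z_k(j).$$

Fix a possible history $X_0,\dots,X_m$ with $X_m\in T$. Let $\mathbb Q$ be the law of the VRRW on the induced subgraph $T$, started at $X_m$ with weights $Z_m|_T$. By Lemma 1, strict stability of a vector with support $S$ means the same on $T$ as on $G$. So Section 3 applies to $\mathbb Q$.

Along a path in $T$, the probability of the step taken at time $k$ is $1-p_k$ times its probability under $\mathbb Q$. Here $p_k$ is computed with the weights outside $T$ frozen at time $m$. Hence, for every measurable set $A$ of infinite paths in $T$,
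$$\mathbb P\big((X_k)_{k\ge m}\in A\mid X_0,\dots,X_m\big)=\mathbb E_{\mathbb Q}\Big[\mathbf 1_A\prod_{k\ge m}(1-p_k)\Big].\tag{10}$$
For cylinder sets this follows by letting a finite horizon tend to infinity. It extends to all $A$ because both sides are finite measures.

### 4.1 Proof of part (a) of the theorem

Choose $\varepsilon\le\delta$ with $\mathcal M\cap\Delta_\varepsilon\subseteq U$. Fix any history ending in $T$; one exists because $G$ is connected. By Proposition 5, $\mathbb Q(\mathcal A_\varepsilon)>0$, and $\mathbb Q$-almost surely on $\mathcal A_\varepsilon$ the occupation measure converges to a point of $\mathcal M\cap\Delta_\varepsilon$.

On these paths $p_k=0$ if $X_k\in S$, while
$$p_k=\frac{w_m(X_k)}{N_{X_k}(Z_k)}=O(1/k)\quad\text{if }X_k\in B.$$
So $\sum_kp_k<\infty$ by Proposition 5(b). Also $p_k<1$, since every vertex of $T$ has a neighbour in $S$. The product in (10) is therefore positive $\mathbb Q$-almost surely on $\mathcal A_\varepsilon$, and $\mathbb P(\mathcal L(U))>0$. ∎

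This already proves that all the conclusions of the theorem hold together with positive probability. One more lemma gives them almost surely on $\mathcal L(U_0)$.

### 4.2 Convergence forces localization

We use Lévy's extension of the Borel–Cantelli lemma in the following form. *If $(u_k)$ is adapted, nonnegative and bounded by a constant, then almost surely $\sum u_k$ and $\sum\mathbb E[u_k\mid\mathcal F_{k-1}]$ either both converge, or both diverge with the ratio of their partial sums tending to $1$.* See [12, §12.15]. The proof there is written for indicators, and applies unchanged because the conditional variance of $u_k$ is at most a constant times its conditional mean.

**Lemma 6.** *Almost surely on $\mathcal L(\Delta)$, we have $X_n\in T$ for all large $n$.*

*Proof.* For $i\in B$, put $g_k(i)=Z_k(i)w_k(i)$, which is nondecreasing in $k$. Considering the cases $X_k\in T$ and $X_k\notin T$, and using the symmetry of $a$, we find
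$$\theta_k:=\frac1k\sum_{i\in B}\big(g_k(i)-g_{k-1}(i)\big)=\frac{N_{X_k}(Z_k)}k\,p_k.\tag{11}$$
We have $0\le\theta_k\le C\sum_{j\in B\cup\partial T}Z_k(j)/k$, so $\theta_k$ is bounded by a deterministic constant. Put $\Theta_n=\sum_{k=1}^n\theta_k$.

Work on $\mathcal L(\Delta)$, and write $q=y(\infty)$. Since $q$ and $x$ are equilibria with the same support,
$$H(q)=\sum_ix_iN_i(q)=\sum_iq_iN_i(x)=1.$$
We have $\theta_k\to0$. Also $N_j(Z_k)/k\to N_j(q)$, which is positive for $j\in T$ and zero for $j\in\partial T$.

Suppose that the number $\kappa_n$ of crossings up to time $n$ tends to infinity. Exits and entrances alternate, so Lévy's lemma gives
$$\sum_{k\le n}p_k\mathbf 1\{X_k\in T\}\sim\frac{\kappa_n}2\sim\sum_{k\le n}p_k\mathbf 1\{X_k\notin T\}.$$
By (11), it follows that $\liminf\Theta_n/\kappa_n>0$, and that the terms with $X_k\notin T$ contribute $o(\kappa_n)$ to $\Theta_n$. The terms with $X_{k-1}\notin T$ and $X_k\in T$ also contribute $o(\kappa_n)$, because there are at most $\kappa_n$ of them and $\theta_k\to0$.

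Now $\theta_{k+1}=w_k(i)/(k+1)$ if $X_{k+1}=i\in B$, and $\theta_{k+1}=0$ if $X_{k+1}\in S$. Applying Lévy's lemma to the remaining terms, we obtain
$$\Theta_n\sim\sum_{k<n}\theta_{k+1}\mathbf 1\{X_k,X_{k+1}\in T\}\sim\sum_{i\in B}\sum_{k<n}r_k(i)g_k(i),\tag{12}$$
where
$$r_k(i)=\frac{\mathbf 1\{X_k\in T\}\,a_{X_ki}}{(k+1)N_{X_k}(Z_k)}.$$

Since $y(n)\to q$, summation by parts gives $l\sum_{k\ge l}\mathbf 1\{X_k=j\}/k^2\to q_j$ as $l\to\infty$. Hence, for $i\in B$,
$$l\sum_{k\ge l}r_k(i)\longrightarrow\sum_{j\in T}\frac{a_{ji}q_j}{N_j(q)}=N_i(q)<1.$$
Choose $\gamma$ with $\max_{i\in B}N_i(q)<\gamma<1$. Write $g_k(i)$ as $g_0(i)$ plus the sum of its increments, and exchange the order of summation. The right side of (12) is then at most
$$O(1)+\sum_{i\in B}\sum_{l=1}^n\big(g_l(i)-g_{l-1}(i)\big)\sum_{k\ge l}r_k(i)\le O(1)+\gamma\Theta_n.$$
This contradicts (12), since $\Theta_n\to\infty$. So there are finitely many crossings. As $S$ is visited infinitely often, the walk eventually stays in $T$. ∎

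### 4.3 Proof of part (b) of the theorem

Take $\nu$ from Proposition 5, and let
$$U_0=\Big\{y\in\Delta:\sum_{i\in S}(y_i-x_i)^2<\delta^2\Big\}.$$
By Lemma 6, almost surely on $\mathcal L(U_0)$ the walk stays in $T$ from some time $m$ on. Its normalized weights on $T$ converge to $y(\infty)$, so its path after time $m$ belongs to $\mathcal A_\delta$.

For each fixed history, (10) shows that a $\mathbb Q$-null set of paths in $T$ is also null for the walk on $G$. There are countably many finite histories. So the conclusions of Proposition 5(b) hold almost surely on $\mathcal L(U_0)$, with $q=y(\infty)$.

The two clocks differ by a constant, and $y(n)$ differs from the normalized weights on $T$ by $O(1/n)$ in $\ell^1$. Since $\nu<1$ and $H(q)=1$, this gives assertions 2 and 3. Finally, $N_i(q)>0$ for every $i\in T$, so every vertex of $T$ is visited infinitely often. Thus $\mathcal R=T$. ∎
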